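# First-Order Linear Logic Grammars and Nondeterministic Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lambek categorial grammars generate exactly the context-free languages without the empty word. We give an exact description for the more general grammars based on first-order multiplicative intuitionistic linear logic MILL1. A language of strings or hypergraphs is generated by a MILL1 grammar if and only if a nondeterministic random access machine accepts it in linear time. Formulae built from $\multimap$ and $\forall$, with each variable occurring at most twice, already suffice. For nonempty hypergraphs with distinct external nodes, the same class is generated by linear-time hypergraph transformation systems with injective rules; this proves a conjecture of Pshenitsyn. For strings, the class lies between $\mathrm{NTIME}(n\log n)$ and $\mathrm{NTIME}(n\log^2 n)$. It is thus strictly larger than the best previous lower bound, $\mathrm{NTIME}(n)$, and strictly smaller than NP.

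In the second part, we show that MILL1 is incomplete with respect to hypergraph language models, and that its universal-implicative fragment is a maximal complete one.

## 1 Introduction

A categorial grammar assigns formulae to letters and accepts a word when the resulting sequent is derivable. For the Lambek calculus, Pentus [11] determined what such grammars can do: they generate the context-free languages without the empty word. Moot and Piazza [10] embedded the Lambek calculus in MILL1 by using variables as string positions. Moot [8] then showed that MILL1 grammars generate all multiple context-free languages.

Pshenitsyn [13] extended MILL1 grammars to hypergraphs. He proved that they simulate linear-time hypergraph transformation systems (ht-systems), and deduced that string MILL1 grammars generate an NP-complete language. He also introduced hypergraph language models and proved completeness of the fragment $\mathrm{MILL1}(\multimap,\forall)$. His paper ends with three questions: whether the simulation can be reversed, how expressive grammars are when each variable occurs at most twice in a formula, and whether all of MILL1 is complete. Recently, Moot [9] raised the lower bound for string grammars to $\mathrm{NTIME}(n)$, linear time on nondeterministic multitape Turing machines.

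We answer the three questions and identify the class of generated languages. Let $\mathrm{NLIN_{RAM}}$ denote linear time on nondeterministic random access machines. In Sections 3 and 4 we prove the following.

1. *Hypergraph and string MILL1 grammars generate exactly the languages in $\mathrm{NLIN_{RAM}}$ (Theorems 11 and 13).*
2. *Nothing is lost if only $\multimap$ and $\forall$ are used and each variable occurs at most twice (Theorems 11 and 13).* For languages of nonempty words, even the well-formed grammars of Slavnov [15] have full power.
3. *Hypergraph MILL1 grammars are equivalent to linear-time ht-systems (Theorem 12).* Two side conditions are forced by the definition of these systems. In [13], a conversion into systems with non-injective rules is announced without proof; our rules are injective.
4. *The string languages include $\mathrm{NTIME}(n\log n)$ and are included in $\mathrm{NTIME}(n\log^2 n)$ (Corollary 14).* Hence neither the lower bound of [9] nor the upper bound NP is tight.

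The closest precedent for item 3 is [12], where grammars over the hypergraph Lambek calculus are shown to be equivalent to linearly restricted double pushout grammars. We take from [13] the idea of storing boundedly many rewriting rules in each lexical entry. Our proof search follows the resource management of Hodas and Miller [6], and our intermediate formalism is multiset rewriting with fresh names [2]. Linear time on random access machines, including the use of precomputed tables, was developed by Grandjean and Olive [3, 4]. The main additional step is Lemma 9, which postpones all equality tests of a computation and verifies them by a single graph traversal.

The second part of the paper (Section 5) is independent of the first. There we show that adding either $\otimes$ or $\exists$ to $\forall$ destroys completeness (Theorem 16).

## 2 Preliminaries

### 2.1 Hypergraphs & Transformation Systems

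We use the notions of [13]. A *typed alphabet* is a finite set $T$ in which each label $a$ has a finite set $\mathrm{type}(a)$ of *selectors*.

**Definition 1.** A *hypergraph* $H$ over $T$ has finite sets $V_H$ of nodes and $E_H$ of hyperedges. Each $e\in E_H$ has a label $\mathit{lab}_H(e)\in T$ and a map $\mathit{att}_H(e):\mathrm{type}(\mathit{lab}_H(e))\to V_H$. There is also a map $\mathit{ext}_H:\mathrm{type}(H)\to V_H$, where $\mathrm{type}(H)$ is a finite set of selectors; its values are the *external* nodes. The *size* is $|H|=|V_H|+|E_H|$, and $H$ is *empty* if $|H|=0$.

We order the selectors and treat $\mathit{att}_H(e)$ and $\mathit{ext}_H$ as tuples. A *hypergraph language* is an isomorphism-closed set of hypergraphs over one alphabet and of one type.

**Definition 2.** An *ht-rule* $H_1\to H_2$ consists of two hypergraphs of the same type with injective $\mathit{ext}$. To apply it to $G$, choose an injective copy of $H_1$ in $G$ whose non-external nodes are neither external in $G$ nor incident to hyperedges outside the copy. Delete these nodes and the hyperedges of the copy, and glue in a fresh copy of $H_2$ along the external nodes.

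An *ht-system* has typed alphabets of terminals and nonterminals, finitely many ht-rules, and a start hypergraph with injective $\mathit{ext}$. It generates the derivable hypergraphs that have only terminal labels. It is *linear-time* if, for some $c$, every generated $H$ has a derivation of at most $c|H|$ steps.

### 2.2 First-Order Multiplicative Intuitionistic Linear Logic

Formulae of MILL1 are built from atoms $p(x_1,\dots,x_k)$ using $\otimes,\multimap,\forall,\exists$. The only terms are variables, and antecedents are multisets. The axiom is $A\vdash A$, and the rules are

$$\frac{\Gamma,A,B\vdash C}{\Gamma,A\otimes B\vdash C}\quad \frac{\Gamma\vdash A\quad\Delta\vdash B}{\Gamma,\Delta\vdash A\otimes B}\quad \frac{\Delta\vdash B\quad\Gamma,A\vdash C}{\Gamma,\Delta,B\multimap A\vdash C}\quad \frac{\Gamma,B\vdash A}{\Gamma\vdash B\multimap A}$$

$$\frac{\Gamma,A[z/x]\vdash C}{\Gamma,\exists xA\vdash C}\quad \frac{\Gamma\vdash A[y/x]}{\Gamma\vdash\exists xA}\quad \frac{\Gamma,A[y/x]\vdash C}{\Gamma,\forall xA\vdash C}\quad \frac{\Gamma\vdash A[z/x]}{\Gamma\vdash\forall xA}$$

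Here $y$ is arbitrary and $z$ is not free in the conclusion. The right rules for $\multimap$ and $\forall$ are invertible.

We write $\langle B_1,\dots,B_k\rangle\multimap C$ for $B_1\multimap(\cdots(B_k\multimap C)\cdots)$. A *clause* is a formula $\forall\vec x(\langle B_1,\dots,B_k\rangle\multimap P)$ of $\mathrm{MILL1}(\multimap,\forall)$ with $k\ge0$ and $P$ atomic; $P$ is its *head*. We use the standard completeness of backchaining.

**Lemma 3** ([1, 6])**.** *Let $\Gamma$ consist of clauses and let $Q$ be an atom. Then $\Gamma\vdash Q$ is derivable if and only if $\Gamma$ splits into a clause $\forall\vec x(\langle B_1,\dots,B_k\rangle\multimap P)$ and multisets $\Gamma_1,\dots,\Gamma_k$ such that, for some substitution $\theta$ for $\vec x$, we have $P\theta=Q$ and all $\Gamma_i\vdash B_i\theta$ are derivable.*

### 2.3 Random Access Machines

A *nondeterministic random access machine* (RAM) has finitely many registers and memory cells $M[0],M[1],\dots$, all holding natural numbers. Its instructions are

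$$r:=0,\quad r:=1,\quad r:=r'+r'',\quad r:=M[r'],\quad M[r]:=r',\quad \text{guess } r,$$

a jump conditional on $r=r'$, and *accept*. Subtraction and comparison take constant time by guessing the difference. Finitely many arrays can be interleaved in memory.

An *input* $Z$ is a word or a hypergraph; the size of a word is its length. The *code* of a word lists its length and then its letters. A *code* of a hypergraph $H$ is obtained by numbering the nodes $0,\dots,|V_H|-1$ in any way. It lists $|V_H|$, $|E_H|$, $\mathit{ext}_H$, and then the label and attachment tuple of each hyperedge, in any order. The code is placed in memory, one item per cell. All other cells and the registers are initially $0$.

**Definition 4.** A language $L$ is in $\mathrm{NLIN_{RAM}}$ if there are a RAM and a constant $c$ with the following properties. No run accepts a code of an input $Z\notin L$. Every code of an input $Z\in L$ is accepted by a run that has at most $c(|Z|+1)$ steps and uses only numbers at most $c(|Z|+1)$.

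The subscript distinguishes this class from the one called NLIN in [9], which is $\mathrm{NTIME}(n)$. Note also that we store one letter per cell, whereas some of the literature packs $\Theta(\log n)$ letters into a cell.

## 3 Hypergraph MILL1 Grammars

Nodes and selectors are regarded as variables. We treat strings alongside hypergraphs, since the lemmas are the same for both.

**Definition 5** ([13])**.** A *hypergraph MILL1 grammar* of type $X$ over $T$ consists of a formula $S$ with free variables in $X$ and a finite lexicon. The lexicon assigns to each $a\in T$ formulae with free variables in $\mathrm{type}(a)$, and to a node symbol $\bullet$ formulae with free variables in $\{x_\bullet\}$. A hypergraph $H$ of type $X$ is generated if one can choose formulae $A_e$ assigned to $\mathit{lab}_H(e)$ and $A_v$ assigned to $\bullet$ so that the following sequent is derivable:

$$\{A_e[\mathit{att}_H(e)]\mid e\in E_H\},\ \{A_v[v/x_\bullet]\mid v\in V_H\}\vdash S[\mathit{ext}_H].$$

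In a *string MILL1 grammar*, $S$ and the formulae assigned to letters have free variables in $\{\mathbf s,\mathbf t\}$. A word $a_1\dots a_n$ is generated if, for some $A_i$ assigned to $a_i$ and distinct $x_0,\dots,x_n$, the following sequent is derivable:

$$A_1[x_0/\mathbf s,x_1/\mathbf t],\dots,A_n[x_{n-1}/\mathbf s,x_n/\mathbf t]\vdash S[x_0/\mathbf s,x_n/\mathbf t].$$

We call a grammar *restricted* if its formulae use only $\multimap$ and $\forall$, and every variable, free or bound, occurs at most twice in the atoms of each formula.

### 3.1 Proof Search in Linear Time

A derivation has linearly many inferences, but writing out its sequents may take quadratic time. We therefore keep all hypotheses in one table.

**Lemma 6.** *The language of every string or hypergraph MILL1 grammar is in $\mathrm{NLIN_{RAM}}$.*

*Proof.* On an input of size $n$, the machine guesses the lexical formulae and obtains a sequent $\Gamma_0\vdash C_0$. It maintains a set of *allocated* variables, initially the free variables of the sequent and one dummy variable. It also maintains a table of hypotheses, initially empty, each marked *unused* or *used*.

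To *pick* a formula means to guess an unused entry of the stated form and mark it used. The procedure $\mathsf{With}(\Delta;C)$ adds the formulae of $\Delta$ as unused entries, calls $\mathsf{Prove}(C)$, and fails unless these entries are then used. The procedure $\mathsf{Prove}(C)$ executes one line of the following table, chosen nondeterministically.

| Rule | Action |
|---|---|
| axiom | pick $C$ |
| $\otimes R$ | if $C=A\otimes B$: $\mathsf{Prove}(A)$, then $\mathsf{Prove}(B)$ |
| $\multimap R$ | if $C=B\multimap A$: $\mathsf{With}(B;A)$ |
| $\exists R$ | if $C=\exists xA$: $\mathsf{Prove}(A[y/x])$ |
| $\forall R$ | if $C=\forall xA$: $\mathsf{Prove}(A[z/x])$ |
| $\otimes L$ | pick $A\otimes B$, then $\mathsf{With}(A,B;C)$ |
| $\multimap L$ | pick $B\multimap A$, then $\mathsf{Prove}(B)$, then $\mathsf{With}(A;C)$ |
| $\forall L$ | pick $\forall xA$, then $\mathsf{With}(A[y/x];C)$ |
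| $\exists L$ | pick $\exists xA$, then $\mathsf{With}(A[z/x];C)$ |

Here $y$ is guessed among the allocated variables, and $z$ is newly allocated. The machine accepts if $\mathsf{With}(\Gamma_0;C_0)$ returns.

*Soundness.* Suppose that a call $\mathsf{Prove}(C)$ returns. Every entry added during the call is then used, because $\mathsf{With}$ checks this. Let $\Delta$ consist of the entries that existed before the call and were marked during it. We claim that $\Delta\vdash C$ is derivable.

This follows by induction on the execution, applying the rule in the first column. An entry is marked only once, so consecutive subcalls use disjoint multisets. In the line $\multimap L$, the entry $A$ does not yet exist during $\mathsf{Prove}(B)$. Finally, all free variables of $\Delta$ and $C$ were allocated before the call, so a newly allocated $z$ satisfies the side condition.

*Completeness.* Take a derivation of $\Delta\vdash C$ and a substitution $\theta$ of allocated variables for its free variables. Suppose that the table contains $\Delta\theta$ among its unused entries. We claim that $\mathsf{Prove}(C\theta)$ can return, marking exactly these old entries and making one call of $\mathsf{Prove}$ per axiom or inference.

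This follows by induction on the derivation. For $\forall R$ and $\exists L$, extend $\theta$ by sending the eigenvariable to the newly allocated variable. For $\exists R$ and $\forall L$, send a witness that is not free in the conclusion to the dummy variable.

*Time.* Each inference introduces one connective or quantifier, so a derivation of $\Gamma_0\vdash C_0$ has $O(n+1)$ inferences and axioms. Every formula encountered is an instance of one of the finitely many subformulae of the grammar. We store it as the index of that subformula and a bounded tuple of variable numbers. Each call of $\mathsf{Prove}$ thus takes constant time apart from its subcalls. The table, the recursion stack and the set of variables have size $O(n+1)$. ∎

### 3.2 Rewriting Programs as MILL1 Formulae

For the converse we pass through multiset rewriting. In a computation, atoms are called *facts* and their arguments are called *names*.

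**Definition 7.** A *rule* $\Delta\to\Delta'$ is a pair of finite multisets of atoms. The variables of $\Delta$ are *old*, and the other variables of $\Delta'$ are *new*. A step replaces a submultiset $\Delta\theta$ of the current multiset of facts by $\Delta'\theta$. The substitution $\theta$ may identify old variables. It sends the new variables to distinct names that have not occurred earlier in the run.

A *program* is a finite set of rules together with a set of *control* predicates, such that each side of each rule has exactly one control atom. There are nullary control atoms $\mathsf{start}$ and $\mathsf{fin}$, and $\mathsf{fin}$ occurs on no left-hand side. The program *accepts* a multiset $I$ of non-control facts if $I,\mathsf{start}$ can be rewritten to the single fact $\mathsf{fin}$.

We represent inputs as follows:

$$I(a_1\dots a_n)=\mathsf{ext}(x_0,x_n),\ a_1(x_0,x_1),\dots,a_n(x_{n-1},x_n),$$

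$$I(H)=\mathsf{ext}(\mathit{ext}_H),\ \{\nu(v)\mid v\in V_H\},\ \{\mathit{lab}_H(e)(\mathit{att}_H(e))\mid e\in E_H\}.$$

A program *recognises $L$ from $I$ in linear time* if it accepts $I(Z)$ for no $Z\notin L$, and accepts $I(Z)$ in $O(|Z|+1)$ steps for every $Z\in L$.

**Lemma 8.** *Every language in $\mathrm{NLIN_{RAM}}$ is recognised from $I$ in linear time by a program.*

The proof, in Appendix A.1, represents numbers by names and adds them using a table of linear size.

Call a program *wired* if every variable occurs exactly twice in each rule that contains it. For a word $Z$, put $W(Z)=I(Z)$. For a hypergraph $Z$, obtain $W(Z)$ from $I(Z)$ by writing each argument twice; for example, $a(u,v)$ becomes $a(u,u,v,v)$.

**Lemma 9.** *If a program recognises $L$ from $I$ in linear time, then some wired program recognises $L$ from $W$ in linear time.*

A wired program cannot duplicate a name. Instead, it records the copies and equality tests of the original program in a graph of bounded degree. At the end, it checks that this graph connects no two different names. The proof is in Appendix A.2.

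**Lemma 10.** *If a wired program recognises $L$ from $W$ in linear time, then $L$ is generated by a restricted grammar.*

*Proof.* Let $g$ be a fresh nullary predicate. For a rule $\rho=(\Delta\to\Delta')$ with old variables $\vec x$ and new variables $\vec y$, define the closed clause

$$\mathit{fm}(\rho)=\forall\vec x\,\Big(\big(\forall\vec y\,(\langle\Delta'\rangle\multimap g)\big)\multimap(\langle\Delta\rangle\multimap g)\Big).$$

Choose $c$ so that every member of $L$ of size $n\ge1$ is accepted within $cn$ steps. Associate an atom $\alpha$ with each symbol of the grammar:

- $a(\mathbf s,\mathbf t)$ with a letter $a$;
- $a(\sigma_1,\sigma_1,\dots,\sigma_k,\sigma_k)$ with a label $a$ of type $\{\sigma_1,\dots,\sigma_k\}$;
- $\nu(x_\bullet,x_\bullet)$ with $\bullet$.

Let $h$ be a fresh predicate with the same arity as $\mathsf{ext}$ has in $W$. For each multiset $\Pi$ of at most $c$ formulae $\mathit{fm}(\rho)$, assign to the symbol the *ordinary entry*

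$$(\langle\alpha,\Pi\rangle\multimap g)\multimap g$$

and the *initial entry*

$$\forall\vec w\,\big(B\multimap h(\vec w)\big),\qquad B=\langle\alpha,\Pi,\mathsf{start},\mathsf{ext}(\vec w),\mathsf{fin}\multimap g\rangle\multimap g.$$

Here $\vec w$ is a tuple of distinct variables. Put $S=h(\mathbf s,\mathbf t)$ for strings, and $S=h(\sigma_1,\sigma_1,\dots,\sigma_k,\sigma_k)$ for hypergraphs of type $\{\sigma_1,\dots,\sigma_k\}$. After renaming bound variables apart, this grammar is restricted.

The sequent for an input $Z$ has succedent $h(\vec v)$, where $\mathsf{ext}(\vec v)\in W(Z)$. By Lemma 3, we must backchain on an initial entry. Inverting $\multimap R$ then gives a sequent $\Gamma,\mathsf{fin}\multimap g\vdash g$, where $\Gamma$ consists of facts, formulae $\mathit{fm}(\rho)$ and lexical entries.

We claim that a sequent of this form is derivable if and only if two conditions hold:

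- $\Gamma$ contains no initial entry;
- the facts of $\Gamma$ can be rewritten to $\mathsf{fin}$ using each occurrence of a rule in $\Gamma$ exactly once, where facts and rules inside ordinary entries are included.

Indeed, the only clauses whose heads are program predicates are facts. A premise with a fact as its succedent is therefore derivable only if it is an axiom. So Lemma 3 leaves three possibilities for the succedent $g$.

1. Backchaining on an ordinary entry replaces it by $\alpha,\Pi$.
2. Backchaining on $\mathit{fm}(\rho)$ removes this formula and a multiset of facts $\Delta\theta$. All other formulae go to the remaining premise. Inverting $\forall R$ and $\multimap R$ there adds $\Delta'\theta$, with fresh names for $\vec y$.
3. Backchaining on $\mathsf{fin}\multimap g$ succeeds exactly when the rest of the antecedent is $\mathsf{fin}$.

None of these removes an initial entry. Induction on the length of the sequent gives the "only if" part of the claim. For the "if" part, unpack all ordinary entries and then follow the run.

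The facts in question are $W(Z),\mathsf{start}$. If $|Z|=n\ge1$, any multiset of at most $cn$ rules can be distributed among the $n$ entries. Hence the grammar generates exactly the nonempty members of $L$.

Suppose finally that the empty input belongs to $L$. Give $h$ two extra arguments and put $U=\forall z\forall z'\forall\vec z\,h(z,z',\vec z)$. Replace $S=h(\vec\sigma)$ and the initial entries by

$$U\multimap\forall u\,h(u,u,\vec\sigma)\qquad\text{and}\qquad\forall u\forall\vec w\,\big(\langle B,U\rangle\multimap h(u,u,\vec w)\big),$$

respectively. The grammar is still restricted. After inversion, its sequents have the form $\Gamma,U\vdash h(u,u,\vec v)$. Backchaining on $U$ succeeds exactly when $\Gamma$ is empty. Backchaining on an initial entry produces a premise with succedent $U$, which reduces to a goal $h(z,z',\vec z)$ with $z\ne z'$. No initial entry matches this goal, so that premise is $U\vdash U$. The other premise is the one analysed above. ∎

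### 3.3 Expressive Power of Hypergraph MILL1 Grammars

**Theorem 11.** *For a hypergraph language $L$, the following are equivalent.*

1. *$L$ is generated by a hypergraph MILL1 grammar.*
2. *$L$ is generated by a restricted hypergraph MILL1 grammar.*
3. *$L\in\mathrm{NLIN_{RAM}}$.*

*Proof.* Lemma 6 gives $1\Rightarrow3$. Lemmas 8, 9 and 10 give $3\Rightarrow2$. The implication $2\Rightarrow1$ is trivial. ∎

**Theorem 12.** *Let $L$ be a language of nonempty hypergraphs with injective $\mathit{ext}$. Then $L$ is generated by a hypergraph MILL1 grammar if and only if it is generated by a linear-time ht-system.*

*Proof.* The "if" part is proved in [13, Section 3.2]. It also follows from Theorem 11. A RAM can guess the derivation and perform each step in constant time by maintaining the degrees of nodes. It then guesses and checks an isomorphism between the result and the input.

For the "only if" part, Lemmas 6 and 8 give a program recognising $L$ from $I$ in linear time. We read a rule $\Delta\to\Delta'$ as an ht-rule: atoms are hyperedges, old variables are external nodes of both sides, and new variables are non-external nodes of the right-hand side. Since ht-rules are matched injectively, we include one ht-rule for each way of identifying old variables.

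The nonterminals are the predicates of the program and two more symbols, $\mathsf{gen}$ and $\mathsf{tmp}$. We write $\underline a$ for the terminal $a$, to distinguish it from the predicate $a$. The start hypergraph has the type of $L$. Its nodes $\vec x$ are distinct and external, and its hyperedges are $\mathsf{gen}(\vec x)$ and $\nu(x)$ for each $x$ in $\vec x$. The rules are:

1. $\mathsf{gen}(\vec x)\to\mathsf{gen}(\vec x),\nu(y)$, where $y$ is new;
2. $\mathsf{gen}(\vec x)\to\mathsf{gen}(\vec x),a(\vec y),\underline a(\vec y)$ for $a\in T$, where the variables $\vec y$ are also treated as old;
3. $\mathsf{gen}(\vec x)\to\mathsf{start},\mathsf{ext}(\vec x)$;
4. the rules of the program, with $\mathsf{tmp}(y)$ added on the right for each new variable $y$;
5. $\mathsf{fin},\mathsf{tmp}(y)\to\mathsf{fin}$, where the node $y$ is non-external and so is deleted;
6. $\mathsf{fin}\to\emptyset$.

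The control hyperedge forces a derivation to use rules 1–3 first, then rules 4, and then rules 5–6. Rules 1–3 build an arbitrary terminal hypergraph $H$ of the required type with injective $\mathit{ext}$, and place $I(H),\mathsf{start}$ on its nodes. Rules 4 perform a run of the program without changing $H$. Rules 5–6 can remove all remaining nonterminals exactly when this run is accepting. In that case they delete precisely the nodes created by rules 4, leaving $H$.

So the system generates $L$. Each $H\in L$ has a derivation of $O(|H|+1)$ steps, which is $O(|H|)$ since $H$ is nonempty. ∎

Neither hypothesis can be dropped. An ht-system preserves injectivity of $\mathit{ext}$. A linear-time system that generates the empty hypergraph must do so in zero steps, so it starts from the empty hypergraph and its language is closed under disjoint union. The language consisting of the empty hypergraph and a single node is therefore a counterexample. If the time bound is written as $c(|H|+1)$, the proof above covers the empty hypergraph too.

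## 4 Expressive Power of String MILL1 Grammars

Slavnov [15] isolated the fragment of MILL1 that is used in translations of other categorial formalisms. Each argument position of a predicate is declared *left* or *right*. The direction of a variable occurrence in a formula is reversed on passing into the antecedent of an implication. A string grammar is *well-formed* if:

- $S$ is a binary atom;
- each quantifier binds exactly one left and one right occurrence;
- each lexical formula has exactly one occurrence of $\mathbf s$, which is left, and exactly one of $\mathbf t$, which is right.

**Theorem 13.** *For a string language $L$, the following are equivalent.*

1. *$L$ is generated by a string MILL1 grammar.*
2. *$L$ is generated by a restricted string MILL1 grammar.*
3. *$L\in\mathrm{NLIN_{RAM}}$.*

*If the empty word is not in $L$, the restricted grammar can also be chosen well-formed.*

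*Proof.* The equivalence follows from Lemmas 6, 8, 9 and 10.

For the last statement, take the wired program given by Lemma 9. Replace each predicate by copies, one for each assignment of directions to its positions. Replace each rule by all its decorated versions in which the two occurrences of a variable have equal directions if they are on different sides, and opposite directions if they are on the same side. In the input, use the directions (left, right) for letters and (right, left) for $\mathsf{ext}$.

Initially, every name has one left and one right occurrence. Any run of the original program can be decorated step by step so that this remains true of all names present. A variable occurring on both sides carries its direction along. A variable occurring twice in the left-hand side consumes both occurrences of a name. A new variable creates one occurrence of each direction. Conversely, erasing decorations turns a decorated run into an original one. So the language and the time bound are unchanged.

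Now apply the first construction of Lemma 10, giving $h$ the directions (left, right). In $\mathit{fm}(\Delta\to\Delta')$, directions are reversed once in $\Delta$ and twice in $\Delta'$. Each quantifier therefore binds one occurrence of each direction. In the lexical entries, $\alpha$ and $\mathsf{ext}(\vec w)$ are reversed twice, and $h(\vec w)$ is not reversed. This gives the required directions for $\mathbf s$, $\mathbf t$ and $\vec w$. ∎

Let $\mathcal M$ be the class of languages generated by string MILL1 grammars.

**Corollary 14.** $\mathrm{NTIME}(n)\subsetneq\mathrm{NTIME}(n\log n)\subseteq\mathcal M\subseteq\mathrm{NTIME}(n\log^2n)\subsetneq\mathrm{NP}$.

*Proof.* The strict inclusions follow from the nondeterministic time hierarchy theorem [14]: $\mathrm{NTIME}(f_2)\not\subseteq\mathrm{NTIME}(f_1)$ whenever $f_2$ is time-constructible and $f_1(n+1)=o(f_2(n))$. The other two follow from Theorem 13 and standard simulations (compare [7, 5]), which we spell out for our conventions.

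Consider a nondeterministic multitape Turing machine running in time $O(n\log n)$. Divide its tapes into blocks of $\ell=\lfloor\delta\log_2n\rfloor$ symbols, each stored as one number; finitely many short inputs are handled separately. A *situation* consists of the state and, for each tape, the scanned block, its two neighbours and the head position within the block. A situation and $\ell$ nondeterministic choices determine the effect of the next $\ell$ steps.

For a small constant $\delta>0$, there are $O(\sqrt n)$ such combinations. A RAM tabulates their effects in $o(n)$ steps, as records with a bounded number of fields. It packs the input into blocks in $O(n)$ steps. It then simulates $\ell$ steps at a time, in constant time, by guessing a record and checking that it matches the current situation. This takes $O(n)$ rounds and uses numbers $O(n)$.

Conversely, a Turing machine can guess the register contents along a run of a linear-time RAM, using $O(n\log n)$ bits. It checks each step in time $O(\log n)$, except for the values returned by memory reads. To check those, it lists all memory accesses, counting the input as initial writes, and merge-sorts them by address and time. This takes $O(n\log^2n)$ steps. One scan then verifies that each read returns the last value written, or $0$ if there is none. ∎

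It is also stated in [9] that all languages in $\mathcal M$ are context-sensitive. By Corollary 14, this would imply $\mathrm{NTIME}(n\log n)\subseteq\mathrm{NSPACE}(n)$, which to our knowledge is not known. We make no use of that statement.

## 5 Hypergraph Language Semantics

The models of [13] use two operations, with selectors identified with variables. The *parallel composition* $H_1/\!/H_2$ takes the disjoint union and fuses external nodes that have a common selector. Its type is $\mathrm{type}(H_1)\cup\mathrm{type}(H_2)$. The *substitution* $\mathit{sub}_f(H)$ renames selectors by $f$, fusing external nodes whose selectors get the same name. In particular, $\mathit{sub}_f(H)=H$ if $f$ fixes $\mathrm{type}(H)$ pointwise. Types are finite, as in the completeness proof of [13].

**Definition 15** ([13])**.** A *hypergraph language model* assigns a set $u(A)$ of hypergraphs to each formula $A$ so that:

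1. $\mathit{sub}_f(u(A))\subseteq u(A[f])$ for every map $f$ from variables to variables;
2. $u(A\otimes B)=u(A)/\!/u(B)$;
3. $u(A\multimap B)=\{H\mid H/\!/H'\in u(B)\text{ for all }H'\in u(A)\}$;
4. $u(\exists xA)=\bigcup_y u(A[y/x])$ and $u(\forall xA)=\bigcap_y u(A[y/x])$.

A sequent $A\vdash B$ is *true* in the model if $u(A)\subseteq u(B)$.

**Theorem 16.** *The sequents*

$$\forall x\,(p(x)\otimes q)\vdash(\forall x\,p(x))\otimes q\qquad\text{and}\qquad\forall x\exists y\,r(x,y)\vdash\exists y\,r(y,y)$$

*are true in all hypergraph language models but are not derivable. Consequently, a fragment of MILL1 whose connectives include $\forall$ is complete if and only if it contains neither $\otimes$ nor $\exists$.*

*Proof.* Condition 1 gives the following property:

$$H\in u(A)\text{ and }z\notin\mathrm{type}(H)\quad\Longrightarrow\quad H\in u(A[v/z])\text{ for every variable }v.\tag{$*$}$$

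Let $H\in u(\forall x(p(x)\otimes q))$ and choose $z\notin\mathrm{type}(H)$. Then $H=H_1/\!/H_2$ with $H_1\in u(p(z))$ and $H_2\in u(q)$. Since $z\notin\mathrm{type}(H_1)$, property $(*)$ gives $H_1\in u(\forall x\,p(x))$. So the first sequent is true.

Let $H\in u(\forall x\exists y\,r(x,y))$ and choose a fresh $z\notin\mathrm{type}(H)$. Then $H\in u(r(z,v))$ for some $v$, and $(*)$ gives $H\in u(r(v,v))$. So the second sequent is true.

Every derivable sequent is classically valid when $\otimes$ is read as conjunction and $\multimap$ as implication. The second sequent fails when $r$ is inequality on a two-element set. A derivation of the first must end with $\otimes R$ or $\forall L$. In the former case, one premise is $\vdash q$ or $\vdash\forall x\,p(x)$. In the latter, the premise is $p(v)\otimes q\vdash(\forall x\,p(x))\otimes q$. None of these is classically valid.

The remaining fragments that contain $\forall$ lie within $\mathrm{MILL1}(\multimap,\forall)$, which is complete by [13, Section 5]. ∎

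## 6 Conclusion

MILL1 grammars have an exact description in terms of machines and, up to the two unavoidable side conditions, in terms of hypergraph transformation. Their power survives the removal of $\otimes$ and $\exists$, the limit of two occurrences per variable and, for nonempty words, well-formedness. A fragment intended to give tractable grammars must therefore be restricted in some other way.

Two questions remain. The first is how $\mathcal M$ compares with the context-sensitive languages; by Theorem 13, this is now purely a question about time and space on nondeterministic machines. The second is whether the fragment $\mathrm{MILL1}(\otimes,\multimap,\exists)$ is complete with respect to hypergraph language models.

## A Proofs

### A.1 Proof of Lemma 8

We use the predicate of the control fact as a program counter, and its arguments as a fixed set of variables holding names. Each of the following commands is then implemented in a constant number of steps:

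- create a name, copy a variable, or test that two variables are equal;
- *put* a fact;
- *take* (remove) a fact with prescribed values in some positions, storing its other arguments;
- *read* a fact, that is, take it and put it back;
- branch nondeterministically.

A failed test or take blocks the run. The program has five stages.

**Stage 1: numerals.** Choose $N\ge1$ nondeterministically and create names for the numbers $0,\dots,N$. We identify these names with the numbers. Put $\mathsf{succ}(i,i+1)$ for $i<N$ and $\mathsf{mem}(i,0)$ for $i\le N$. During the same loop, choose $b$ with $1\le b\le N+1$ and put $\mathsf{digit}(i)$ for $i<b$. Keep $0$, $1$ and $b-1$ in variables.

**Stage 2: addition table.** Put the $b^2$ facts

$$\mathsf{tab}(ib+j,\ i,\ j,\ i+j),\qquad 0\le i,j<b.$$

To do so, start from $(0,0,0,0)$ and use $\mathsf{succ}$ to pass from $(t,i,j,s)$ to one of:

- $(t+1,i,j+1,s+1)$, after reading $\mathsf{digit}(j+1)$;
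- $(t+1,i+1,0,i+1)$, after testing $j=b-1$ and reading $\mathsf{digit}(i+1)$.

Leave the loop after testing $i=j=b-1$. This stage blocks if $N<b^2-1$, and otherwise takes $O(b^2)$ steps.

To compute $z:=x+y$, read the following facts in order, ignoring the arguments marked by a dot:

$$\mathsf{tab}(x,x_1,x_0,\cdot),\quad \mathsf{tab}(y,y_1,y_0,\cdot),\quad \mathsf{tab}(\cdot,x_0,y_0,u),\quad \mathsf{tab}(u,u_1,u_0,\cdot),$$

$$\mathsf{tab}(\cdot,x_1,y_1,v),\quad \mathsf{tab}(\cdot,v,u_1,w),\quad \mathsf{tab}(z,w,u_0,\cdot).$$

If these reads succeed, then $z=(x_1+y_1+u_1)b+u_0=x+y$. They do succeed when $x+y<b^2$, since then $u<b^2$ and $v\le w<b$.

**Stage 3: loading.** The fact $\mathsf{mem}(i,j)$ represents $M[i]=j$; a cell is changed by one take and one put.

For a word, take $\mathsf{ext}(p,q)$. Repeatedly take a fact $a(p,p')$, write $a$ into the next cell and set $p:=p'$. For a hypergraph, repeatedly take a fact $\nu(v)$ and put $\mathsf{num}(v,i)$, for $i=0,1,\dots$. Then take the $\mathsf{ext}$ fact and the hyperedge facts one at a time, and write them into memory, reading $\mathsf{num}$ to translate nodes into numbers. In both cases, finish by writing the counts into the initial cells.

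The loops end nondeterministically. No later stage removes input facts, so an accepting run must load the whole input. Its memory then holds a code of that input.

**Stage 4: simulation.** Keep the registers in variables and execute the instructions of the RAM. A guess reads the address of an arbitrary $\mathsf{mem}$ fact. The branch $r\ne r'$ of a conditional jump guesses $d$ and tests $r+d+1=r'$ or $r'+d+1=r$. Each instruction takes constant time.

**Stage 5: erasing.** When the RAM accepts, take facts with predicates $\mathsf{succ}$, $\mathsf{digit}$, $\mathsf{tab}$, $\mathsf{mem}$ and $\mathsf{num}$ one at a time, and at some point pass to $\mathsf{fin}$.

Whatever $N$ and $b$ are, every completed simulation step is a step of the RAM. So only members of $L$ are accepted. Conversely, let $Z\in L$, and take the constant $c$ of Definition 4 large enough that the code has at most $c(|Z|+1)$ items. Choose the least $b$ with $b^2>c(|Z|+1)$, and put $N=b^2-1$. All five stages can then be completed in $O(|Z|+1)$ steps. ∎

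### A.2 Proof of Lemma 9

Let $P$ be the given program. The wired program uses a primed copy $p'$ of each predicate $p$ of $P$. It also uses *junctions* $\mathsf{root}(x)$, $\mathsf{cap}(x)$ and $\mathsf{fork}(x,y,z)$. The names occurring in primed facts and junctions are called *wires*. A junction records that its wires stand for the same name of $P$, and a root marks the origin of such a name.

The program has three phases, whose order is enforced by the control fact. Every rule below is wired by inspection.

**Phase 1: converting the input.** In this phase we omit the control atom $\mathsf{start}$, which occurs on both sides of each rule. For words, use

$$a(v,w)\to a'(x,y),\mathsf{last}(v,x),\mathsf{src}(w,y),$$

$$\mathsf{ext}(v,w)\to\mathsf{ext}'(x,y),\mathsf{src}(v,x),\mathsf{last}(w,y).$$

For hypergraphs, with $p\in T\cup\{\mathsf{ext}\}$, use

$$p(v_1,w_1,\dots,v_k,w_k)\to p'(x_1,\dots,x_k),\mathsf{via}(v_1,w_1,x_1),\dots,\mathsf{via}(v_k,w_k,x_k),$$

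$$\nu(v,w)\to\nu'(x),\mathsf{src}(v,x),\mathsf{last}(w,y),\mathsf{cap}(y).$$

In both cases, add

$$\mathsf{src}(v,x),\mathsf{via}(v,w,y)\to\mathsf{src}(w,z),\mathsf{fork}(x,y,z),$$

$$\mathsf{src}(v,x),\mathsf{last}(v,y)\to\mathsf{root}(z),\mathsf{fork}(x,y,z).$$

The phase ends with the rule $\mathsf{start}\to\mathsf{start}'$.

Later phases cannot remove input facts or facts with predicates $\mathsf{src}$, $\mathsf{via}$ and $\mathsf{last}$. An accepting run must therefore eliminate them now, and this can be done in $O(|Z|+1)$ steps. Each input name $v$ gives rise to one $\mathsf{src}$ fact, one $\mathsf{last}$ fact and some facts $\mathsf{via}(v,v,\cdot)$. The last two displayed rules combine only facts belonging to the same $v$.

The result is a primed copy of $I(Z)$ in which every argument occurrence is a separate wire. The wires replacing the occurrences of $v$ are the loose ends of a tree of junctions with exactly one root. The trees of different names are disjoint.

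**Phase 2: simulation.** Take a rule of $P$ and prime its predicates. For each variable $u$ of the rule, replace its occurrences on both sides by distinct variables $u_1,\dots,u_m$. Add to the right-hand side

$$\beta(z_0),\ \mathsf{fork}(z_0,u_1,z_1),\dots,\mathsf{fork}(z_{m-1},u_m,z_m),\ \mathsf{cap}(z_m).$$

The variables $z_j$ are new and private to $u$. The predicate $\beta$ is $\mathsf{root}$ if $u$ is new, and $\mathsf{cap}$ if $u$ is old. The resulting rule matches any primed facts with the right predicates. It records the equalities required by $P$ without testing them.

This phase ends when the control fact becomes $\mathsf{fin}'$. In an accepting run, no other primed fact remains at that moment, since Phase 3 removes none. Every wire was created with two occurrences, and these have only been moved. The junctions are therefore the vertices, and the wires the edges, of a multigraph $G$.

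**Phase 3: verification.** Let $\mathsf{top}$ be a control predicate. The rules are:

1. $\mathsf{fin}',\mathsf{root}(x)\to\mathsf{top}(d),\mathsf{link}(d,c),\mathsf{bot}(c),\mathsf{open}(x)$;
2. $\mathsf{top}(c),\mathsf{open}(x),\mathsf{fork}(x,y,z)\to\mathsf{top}(d),\mathsf{link}(d,c),\mathsf{open}(y),\mathsf{open}(z)$, and its variants with the arguments of $\mathsf{fork}$ permuted;
3. $\mathsf{top}(d),\mathsf{link}(d,c),\mathsf{open}(x),\mathsf{cap}(x)\to\mathsf{top}(c)$;
4. $\mathsf{top}(e),\mathsf{link}(e,d),\mathsf{link}(d,c),\mathsf{open}(x),\mathsf{open}(x)\to\mathsf{top}(c)$;
5. $\mathsf{top}(c),\mathsf{bot}(c)\to\mathsf{fin}'$;
6. $\mathsf{fin}'\to\mathsf{fin}$.

Call the part of a run from rule 1 to the next use of rule 5 a *round*. Within a round, the $\mathsf{link}$ facts form a path from $\mathsf{top}$ to $\mathsf{bot}$ whose length is the number of $\mathsf{open}$ facts. Thus rule 5 applies exactly when no $\mathsf{open}$ fact is left.

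Let $K$ be the set of vertices removed so far in the current round. Rules 1–4 establish and preserve the following properties:

- $K$ is connected and contains exactly one root;
- a wire with exactly one end in $K$ has one $\mathsf{open}$ fact;
- a wire with both ends in $K$ has two $\mathsf{open}$ facts or none;
- no other wire has an $\mathsf{open}$ fact.

So a round can end only when $K$ is a whole component of $G$. Conversely, if the component of the chosen root has no other root, one of rules 2–4 applies as long as an $\mathsf{open}$ fact remains. Each application removes a vertex or disposes of an edge. It follows that Phase 3 can remove all junctions and reach $\mathsf{fin}$ **if and only if every component of $G$ contains exactly one root**. The number of steps is then linear in the size of $G$.

**Correctness.** Suppose that the wired program accepts $W(Z)$. Give each component of $G$ a name: the input name $v$ if its root was created for $v$ in Phase 1, and a fresh name of its own otherwise. In all primed facts, replace each wire by the name of its component.

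Phase 1 then produces a primed copy of $I(Z)$. In a step of Phase 2, the wires $u_1,\dots,u_m$ are connected, so they receive the same name. The step thus becomes an instance of the corresponding rule of $P$.

It remains to check freshness. By induction on the run, at the end of Phase 1 and after each step of Phase 2, every existing wire is connected to an existing root. Each new variable creates its own root, and no component has two roots. New variables therefore receive distinct names that have not occurred before. We have obtained an accepting run of $P$ on $I(Z)$.

Conversely, imitate an accepting run of $P$ step by step, associating with each wire the name for which it stands. Junctions join only wires standing for the same name. Each name has exactly one root, and all its wires are connected to that root. Hence Phase 3 succeeds. Each simulated step adds a bounded number of junctions, so a run of $O(|Z|+1)$ steps is simulated in $O(|Z|+1)$ steps. ∎
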